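\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\yvec}{\mathbf{y}}
\newcommand{\evec}{\mathbf{e}}
\newcommand{\Dt}{\widetilde{\Delta}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\WF}{\mathrm{WF}_A}
\newcommand{\Proof}{\noindent{\em Proof:} }
\newcommand{\QED}{~$\square$\medskip}

\begin{document}

\title{F-locality and the Rigidity of Spacelike Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fewster and Higuchi showed that the 2- and 4-dimensional spacelike
cylinders (Minkowski space with periodically identified time) carry
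Klein-Gordon field algebras obeying Kay's F-locality condition. We
determine, in every dimension, which metrics that are Minkowskian
outside a compact subset of the cylinder have the same property,
assuming as usual that two-point functions are distributions. Apart from
the conformally invariant case of massless fields in two dimensions, an
F-local algebra exists if and only if the spacetime is isometric to the
flat cylinder. No smallness, genericity, symmetry or causality condition
is placed on the perturbation.

This proves a conjecture of Fewster for compactly supported
perturbations in two dimensions, where only a generic result was known.
It also establishes the corresponding statement in all higher
dimensions. On the flat cylinders we construct F-local algebras with
Hadamard ground states. A 2-dimensional example shows that compact
support cannot be weakened to exponential decay.

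\medskip
\noindent{\bf PACS Numbers} 04.62.+v
\end{abstract}

\section{Introduction}

On a globally hyperbolic spacetime, the commutator of a linear quantum
field is fixed by the advanced and retarded Green functions. These are
not available in the presence of closed timelike curves. Kay \cite{Kay}
proposed that one should then ask only for the usual commutation
relations to hold in a small neighbourhood of each point. A field
algebra with this property is called {\em F-local}, and a spacetime
which carries one is called {\em F-quantum compatible}. It is natural to
ask how much chronology violation this condition permits, particularly
in view of Hawking's Chronology Protection Conjecture \cite{Hawk}.

Kay, Radzikowski and Wald \cite{KRW} showed that F-locality excludes
compactly generated Cauchy horizons. Their proof propagates
singularities along null geodesics which return, or almost return, to
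their starting point. There are no such geodesics on the {\em spacelike
cylinder}, obtained from Minkowski space by identifying $t$ with $t+T$,
and here the answer is different. Kay \cite{Kay} found an F-local
algebra for massless fields in four dimensions. Fewster and Higuchi
\cite{FH} then found F-local algebras for every mass in two and four
dimensions.

Later work asked whether these algebras survive a perturbation of the
metric. Fewster \cite{Few}, using a unique continuation theorem for
bisolutions \cite{FewUC}, proved that {\em generic} compactly supported
perturbations of the {\em 2-dimensional} cylinder are not F-quantum
compatible with massive fields. He conjectured that the flat cylinder is
the only compatible one. In higher dimensions much less appears to be
known. Kay \cite{Kay2} describes the difficulty of the problem and
announces joint results with Fewster and Higuchi. These concern a few
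families of spatially homogeneous conformal perturbations, and exclude
only those algebras which are invariant under spatial translations. He
also points out that small perturbations continue to admit algebras
which are F-local up to a smooth error. The obstruction therefore cannot
be detected by $C^\infty$ singularities.

Here we solve the problem for all compactly supported perturbations in
all dimensions $n\ge2$. Unless $n=2$ and the mass vanishes, the
spacetime is F-quantum compatible precisely when it is isometric to the
flat cylinder (Theorem~\ref{Thm:main}). As in \cite{KRW,Few}, the
negative part of this statement refers to algebras with a weak
continuity property. The positive part extends \cite{FH} to all
dimensions and provides Hadamard ground states; the study of states was
left open in \cite{FH}.

The idea behind the negative part is simple. An observer at distance
$T/2$ from the edge of the perturbation would receive the first echo of
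a signal at the very event at which it was sent. F-locality prescribes
the commutator near that event, and leaves no room for an echo. Although
the echo is smooth, it has a sharp onset, so it can be traced by its
{\em analytic} singularities. In this way we show that the edge of the
perturbation is invisible from outside. We then prove that an invisible
edge is flat, and repeat the argument until nothing of the perturbation
remains.

The second of these steps is a local inverse problem. The closest result
is due to Oksanen, Rakesh and Salo \cite{ORS} (see also \cite{ORS2}).
They recognise Minkowski space among its globally hyperbolic, compactly
supported perturbations from massless waves measured on a whole
surrounding boundary for all time. We borrow their idea of building flat
coordinates from the phases of distorted plane waves, with the help of
unique continuation. Our data, however, are confined to an arbitrarily
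small neighbourhood of one point, and our fields may be massive. With
local data on light rays, Stefanov \cite{Stef} recovers the boundary jet
of a smooth metric up to gauge, and obtains local rigidity for analytic
metrics. We avoid analyticity of the metric by comparing retarded with
advanced waves.

\section{F-local Algebras and Bisolutions}
\label{sect:Alg}

Our metrics are smooth, of signature $(+,-,\ldots,-)$, and we write
\begin{equation}
P=\Box_g+m^2,\qquad m\ge0 .
\end{equation}
On a globally hyperbolic spacetime $N$, let $G^+$ and $G^-$ be the
retarded and advanced Green functions of $P$, and put
$\Delta_N=G^--G^+$. Kernels are taken with respect to the metric volume
element. These objects restrict to the intrinsic ones on any causally
convex open subset \cite{BGP}. The corresponding objects for the
Minkowski metric $\eta$ on $\RR^n$ are denoted $P_0$, $G_0^\pm$ and
$\Delta_0$.

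Let $(M,g)$ be time oriented. Consider a $*$-algebra with identity
$\II$, generated by Hermitian elements $\phi(f)$ which depend linearly
on real test functions $f$ and obey $\phi(Pf)=0$.

\begin{Def}
The algebra is {\em F-local} if every point has a globally hyperbolic
neighbourhood $N$ such that
\begin{equation}
[\phi(f_1),\phi(f_2)]=i\Delta_N(f_1,f_2)\II
\quad\hbox{for all } f_1,f_2\in C_0^\infty(N).
\end{equation}
It is {\em regular} if it has a linear functional $\Lambda$ with
$\Lambda(\II)=1$ for which $\Lambda(\phi(f_1)\phi(f_2))$ is a
distribution on $M\times M$. An {\em F-local bisolution} is a real
antisymmetric distribution $\Dt$ on $M\times M$, annihilated by $P$ in
each variable, such that every point has a globally hyperbolic
neighbourhood $N$ with $\Dt=\Delta_N$ on $N\times N$.
\end{Def}

We do not require $\Lambda$ to be positive, or the commutators of
distant fields to be multiples of $\II$. Regularity holds whenever the
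algebra has a state with a distributional two-point function (cf.\
\cite{KRW,Kay2}). It is automatic for the topological algebras of
\cite{Few}.

A regular F-local algebra yields an F-local bisolution, namely the real
part of $-i\Lambda([\phi(f_1),\phi(f_2)])$. Conversely, imposing
$[\phi(f_1),\phi(f_2)]=i\Dt(f_1,f_2)\II$ for an F-local bisolution
$\Dt$ yields an F-local algebra \cite[Theorem~2.3]{FH}. Two globally
hyperbolic neighbourhoods of a point $p$ contain a third which is
causally convex in both. Hence the germ of $\Delta_N$ at $(p,p)$ does
not depend on $N$. In particular, F-local bisolutions pull back under
local isometries which preserve time orientation.

From now on $M=(\RR/T\ZZ)\times\RR^{n-1}$, with points
$x=(t,\xvec)=(x^0,\ldots,x^{n-1})$. A metric equal to $\eta$ outside a
compact set is time orientable, because $\pi_1(M)$ is generated by a
circle in the flat region. We take $\partial_t$ to be future directed
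for large positive $x^1$.

\begin{Thm}\label{Thm:main}
Let $n\ge2$ and $m\ge0$, with $(n,m)\ne(2,0)$. Let $g$ be any Lorentzian
metric on $M$ which equals $\eta$ outside a compact set. The following
are equivalent.
\begin{enumerate}
\item[(a)] $(M,g)$ admits a regular F-local algebra.
\item[(b)] $(M,g)$ admits an F-local bisolution.
\item[(c)] $(M,g)$ is isometric to $(M,\eta)$.
\end{enumerate}
When they hold, the algebra may be chosen to be covariant under all
isometries and to possess a quasi-free Hadamard ground state which is
invariant under translations and rotations.
\end{Thm}

The case $(n,m)=(2,0)$ must be excluded, since the bisolution of
\cite{FH} is then F-local for every metric conformal to $\eta$.

We have just seen that (a) implies (b). Section~\ref{sect:flat} proves
that (c) implies (a), together with the last assertion.
Section~\ref{sect:pert} proves that (b) implies (c), using the following
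standard results. Here $\WF$ is the analytic wave front set and $u$ is a
distribution on an open subset of a Euclidean space. The operator $Q$
has constant real coefficients and principal symbol $q$.

\begin{enumerate}
\item[(A1)] If $Qu=0$ and $q(\zeta)\ne0$, then $(x,\zeta)\notin\WF(u)$
\cite[Theorem~8.6.1]{Hor}.

\item[(A2)] Let $Qu=0$, $(x,\zeta)\in\WF(u)$ and $q'(\zeta)\ne0$. Then
$(x+sq'(\zeta),\zeta)\in\WF(u)$, provided that the segment from $x$ to
$x+sq'(\zeta)$ lies in the domain of $u$ \cite{BS,Han}.

\item[(A3)] Let $\psi$ be an affine function with $\psi(x)=0$ and
$d\psi\ne0$. If $x\in\supp u$ and $u$ vanishes on $\{\psi<0\}$ near $x$,
then $(x,\pm d\psi)\in\WF(u)$ \cite[Theorem~8.5.6]{Hor}.

\item[(A4)] Let $P_0u=0$ on $\RR\times O$, where $O\subset\RR^{n-1}$ is
open and contains the segment from $\yvec$ to $\xvec$. If $u$ vanishes
near $(-s,s)\times\{\yvec\}$, then it vanishes near $(t,\xvec)$ whenever
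$|t|+|\xvec-\yvec|<s$. This is the global form of Holmgren's theorem
\cite{John}.

\item[(A5)] Let $n\ge3$, $r>0$, and let $U$ be a neighbourhood of a
point $p$ of $\{|\xvec|=r\}$. Let $c$ be a smooth function on $U$, and
let $g$ be a metric on $U$ equal to $\eta$ for $|\xvec|>r$. There is a
neighbourhood $U'$ of $p$ such that every smooth solution of
$(\Box_g+c)u=0$ on $U$ which vanishes for $|\xvec|>r$ vanishes on $U'$.
\end{enumerate}

The last result is H\"ormander's uniqueness theorem
\cite[Theorem~28.3.4]{Hor}. Its pseudoconvexity hypothesis holds because
the surface is timelike, and $|\xvec|^2$ has positive second derivative
at $p$ along every null geodesic through $p$.

\section{Quantum Field Theory on Flat Spacelike Cylinders}
\label{sect:flat}

We follow \cite{FH} in modifying $\Delta_0$ on the time axis so that it
becomes periodic and has no spatially growing modes. The additional
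point is that the remaining Fourier coefficients can all be made
positive.

Let $\Phi(\omega,\xvec)$ be the average of
$\cos((\omega^2-m^2)^{1/2}\boldsymbol\theta\cdot\xvec)$ over unit
vectors $\boldsymbol\theta\in\RR^{n-1}$. As a function of the difference
of its arguments,
\begin{equation}
\Delta_0(t,\xvec)=-\int_m^\infty\varrho(\omega)\sin(\omega t)\,
\Phi(\omega,\xvec)\,d\omega,\qquad
\varrho(\omega)=C_n(\omega^2-m^2)^{(n-3)/2},
\end{equation}
with $C_n>0$. Put $\omega_j=2\pi j/T$.

\begin{Lem}
There are polynomially bounded numbers $c_j>0$ and a number $\alpha>0$
such that, as distributions on $|t|<\alpha$,
\begin{equation}\label{eq:quad}
\sum_{\omega_j>m}c_j\sin\omega_jt=
\int_m^\infty\varrho(\omega)\sin\omega t\,d\omega .
\end{equation}
\end{Lem}
\Proof Choose a smooth odd function $\varrho_1$ which vanishes on
$[0,m]$, is positive on $(m,\infty)$ and equals $\varrho$ for large
$\omega$. It is a symbol, so
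$S(t)=\int_0^\infty\varrho_1(\omega)\sin\omega t\,d\omega$ is smooth for
$t\ne0$, and all derivatives of $S$ decay rapidly at infinity. Poisson
summation gives
\begin{equation}
\sum_{k\in\ZZ}S(t+kT)=\sum_{\omega_j>m}c_j^0\sin\omega_jt,
\qquad c_j^0=\frac{2\pi}{T}\varrho_1(\omega_j)\ge\frac{c}{j},
\end{equation}
for some $c>0$. Subtracting this from the right side of (\ref{eq:quad})
leaves a smooth odd function $e(t)$ on $|t|<T$.

Let $Q=\prod_{0<\omega_j\le m}(\partial_t^2+\omega_j^2)$, of order
$2J\ge0$. Solve $Qf=e$ with vanishing Cauchy data at $t=0$. Then $f$ is
smooth, odd and $O(t^{2J+1})$. Take an even $\chi\in C_0^\infty(-2,2)$
equal to $1$ on $[-1,1]$, and for $\alpha<T/4$ let $e_\alpha$ be the
periodic extension of $Q(\chi(t/\alpha)f(t))$. This function equals $e$
for $|t|<\alpha$, and its sine coefficients $b_j$ vanish for
$\omega_j\le m$. Its derivative is bounded uniformly in $\alpha$, and is
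supported in an interval of length $4\alpha$ in each period. Hence
$|b_j|\le C\alpha/j$. For small $\alpha$, the numbers $c_j=c_j^0+b_j$
are positive and satisfy (\ref{eq:quad}).\QED

Define translation invariant bisolutions on $(M,\eta)$ by
\begin{equation}
\Dt=-\sum_{\omega_j>m}c_j\sin(\omega_jt)\,\Phi(\omega_j,\xvec),\qquad
W=\frac12\sum_{\omega_j>m}c_je^{-i\omega_jt}\,\Phi(\omega_j,\xvec).
\end{equation}
The function $\Phi(\cdot,\xvec)$ is even and entire, and is bounded by
$e^{|\xvec|(|\mathrm{Im}\,\omega|+m)}$. By the Paley-Wiener-Schwartz
theorem, multiplication by it amounts to convolution in $t$ with a
distribution supported in $[-|\xvec|,|\xvec|]$. Thus (\ref{eq:quad})
gives $\Dt=\Delta_0$ for $|t|+|\xvec|<\alpha$, and $\Dt$ is F-local. It
is also radial in $\xvec$ and odd in $t$, so its algebra is covariant.

Since $c_j>0$, the distribution $W$ is of positive type. It contains
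only positive frequencies, and $W(x)-W(-x)=i\Dt(x)$. It is therefore the
two-point function of an invariant quasi-free ground state \cite{KW},
and the algebra is regular.

Finally, let $W_0$ be the two-point function of the Minkowski vacuum.
The Fourier transforms of $W$ and $W_0$ are supported in the same half
of the solid light cone, so the covectors in the $C^\infty$ wave front
set of $W-W_0$ lie in that half. Near the origin $W-W_0$ is even, so
they also lie in the opposite half. Thus $W-W_0$ is smooth near the
origin, which is the local Hadamard condition.

\section{Perturbed Spacelike Cylinders}
\label{sect:pert}

We define exterior regions $E_r\subset M$ by
\begin{equation}
E_r=\{x^1>r\}\quad(n=2,\ r\in\RR),\qquad
E_r=\{|\xvec|>r\}\quad(n\ge3,\ r\ge0).
\end{equation}
The main step is to show that F-locality forces flatness to spread
across the boundary of $E_r$.

\begin{Prop}\label{Prop:loc}
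Let $(n,m)\ne(2,0)$, and let $r>0$ if $n\ge3$. Let $g$ be a time
oriented metric on a neighbourhood of $\overline{E_r}$, which equals
$\eta$ on $E_r$ and admits an F-local bisolution. Then near any
$p\in\partial E_r$ there are coordinates $X^\mu$, equal to $x^\mu$ on
$E_r$, such that $g=\eta_{\mu\nu}dX^\mu dX^\nu$.
\end{Prop}

The proof occupies the next three subsections. We lift everything to
$\RR^n$, and then translate and rotate so that $p$ is the origin and the
outward normal there is $\evec_1$. The lift of $E_r$ becomes
$E=\{x^1>0\}$ if $n=2$, and $E=\{|\xvec+r\evec_1|>r\}$ if $n\ge3$. In
both cases $E$ contains the half-space $H=\{x^1>0\}$. Changing the sign
of $\Dt$ if necessary, we take $\partial_t$ to be future directed in
$E$.

We use neighbourhoods $N=\{2|t|+|\xvec|<\lambda\}$. For small $\lambda$,
causal curves of $g$ in $N$ have coordinate speed less than $2$. Then
$(N,g)$ is globally hyperbolic, $t$ is a time function on it, and
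smaller neighbourhoods of the same form are causally convex in it. We
take $N$ so small that $\Dt=\Delta_N$ on $N\times N$.

\subsection{The Absence of Echoes}

\begin{Lem}\label{Lem:echo}
If $N$ is small enough, then $\Delta_N=\Delta_0$ on
$(N\cap E)\times(N\cap E)$.
\end{Lem}
\Proof The distribution $D=\Dt-\Delta_0$ on $E\times E$ is antisymmetric
and is annihilated by $P_0$ in each variable. We first show that
\begin{equation}\label{eq:early}
D(x,y)=0\quad\hbox{for }x,y\in N\cap H\hbox{ with }|x^0-y^0|<x^1+y^1 .
\end{equation}
Such a pair of points lies in a wedge $\{x^1>|t-c|\}\subset H$ for some
$c$. Since $g=\eta$ in the wedge, a future directed causal curve can
leave it only at $t>c$ and enter it only at $t<c$. The part of the wedge
in $N$ is therefore causally convex both in $(N,g)$ and in Minkowski
space. So $\Delta_N$ and $\Delta_0$ agree there, proving
(\ref{eq:early}).

For $s>0$ put $x_s=(s,s\evec_1)$ and $y_s=(-s,s\evec_1)$. Let
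\begin{equation}
\psi(x,y)=x^0-x^1-y^0-y^1,\qquad\zeta=d\psi .
\end{equation}
The points $x_{T/2}$ and $y_{T/2}$ project to the same point of $E_r$.
Near $(x_{T/2},y_{T/2})$, F-locality therefore gives
\begin{equation}
D(x,y)=\Delta_0(x^0-y^0-T,\xvec-\yvec)-\Delta_0(x^0-y^0,\xvec-\yvec).
\end{equation}
This is annihilated by $\partial/\partial x^1+\partial/\partial y^1$,
whose symbol does not vanish at $\zeta$. By (A1),
$((x_{T/2},y_{T/2}),\zeta)\notin\WF(D)$.

Now apply (A2) at the covector $\zeta$. The bicharacteristics of $P_0$
in the variable $x$ have direction $(1,\evec_1)$, and those in the
variable $y$ have direction $(-1,\evec_1)$. The rays $x_s$ and $y_s$ lie
in $H$. Moving first $x$ and then $y$, we obtain
$((x_s,y_s),\zeta)\notin\WF(D)$ for every $s>0$.

Fix $s$ so small that the segment $I=[-s,s]\times\{s\evec_1\}$ lies in
$N$. We have $\psi(x_s,y_s)=0$, and by (\ref{eq:early}) $D$ vanishes on
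$\{\psi<0\}$ near this point. So (A3) shows that
$(x_s,y_s)\notin\supp D$. The same holds for $(y_s,x_s)$ by
antisymmetry, and every other point of $I\times I$ is covered by
(\ref{eq:early}). By compactness, $D$ vanishes on $Z\times Z$, where
\begin{equation}
Z=\{|t|<s+\epsilon,\ |\xvec-s\evec_1|<\epsilon\}
\end{equation}
for some $\epsilon>0$.

Let $U$ be a small ball about the origin. If $(t,\xvec)\in U\cap E$,
then $|t|+|\xvec-s\evec_1|<s+\epsilon$, and the segment from $\xvec$ to
$s\evec_1$ stays in the exterior region. Smear $D$ in $y$ with a test
function supported in $Z$ and apply (A4) in $x$. This shows that $D=0$
on $(U\cap E)\times Z$. The same argument in $y$ gives $D=0$ on
$(U\cap E)\times(U\cap E)$. It remains to shrink $N$ into $U$.\QED

As $t$ is a time function, it follows that
\begin{equation}\label{eq:G}
G^\pm(x,y)=G_0^\pm(x,y)\quad\hbox{for }x,y\in N\cap E
\hbox{ with }x^0\ne y^0 .
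\end{equation}
This is the only consequence of F-locality needed in the rest of the
proof of Proposition~\ref{Prop:loc}.

\subsection{Local Flatness in Two Dimensions}

Let $n=2$ and $m>0$. Both families of null curves cross $\partial E$, so
$u=t+x^1$ and $v=t-x^1$ extend from $E$ to null coordinates near the
origin. Then $g=\Omega^2du\,dv$, with $\Omega=1$ for $u\ge v$. The Green
functions of $P$ have the same kernels as those of
\begin{equation}
4\partial_u\partial_v+m^2+V,\qquad V=m^2(\Omega^2-1),
\end{equation}
for the flat metric $du\,dv$. For $x$ in the future of $y$ we have
$G^+(x,y)=\frac12{\cal R}(x,y)$. Here the Riemann function ${\cal R}$ is
smooth, and equals $1$ at null separation. Let ${\cal R}_0$ be the
Riemann function for $V=0$.

Take the boundary points $y=(\alpha,\alpha)$ and $x=(\beta,\beta)$ in
these coordinates, with $\alpha<\beta$ small. By (\ref{eq:G}) and
continuity, ${\cal R}(x,y)={\cal R}_0(x,y)$. The identity
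$G^+-G_0^+=-G_0^+VG^+$ therefore gives
\begin{equation}
\int_\alpha^\beta\!\!\int_\alpha^\beta
{\cal R}_0(x,(u,v))\,{\cal R}((u,v),y)\,V(u,v)\,du\,dv=0 .
\end{equation}
Apply $\partial_\alpha\partial_\beta$. Of the four corners of the
square, $V$ can be non-zero only at $(\alpha,\beta)$, and there both
Riemann functions equal $1$. The other terms are integrals of $V$,
against bounded kernels, over the square and its sides. Hence
\begin{equation}
|V(\alpha,\beta)|\le C(\beta-\alpha)\sup_{[\alpha,\beta]^2}|V| .
\end{equation}
Since $V=0$ for $u\ge v$, this forces $V=0$ on $[-\sigma,\sigma]^2$ once
$\sigma$ is small and $2C\sigma<1$. As $m>0$, we have $\Omega=1$ there.
This proves Proposition~\ref{Prop:loc} for $n=2$.

\subsection{Local Flatness in Higher Dimensions}

Let $n\ge3$. A dot between spacetime vectors denotes the Minkowski
product. Put $\ell_0=(1,\evec_2)$. The line $\gamma=\RR\ell_0$ lies in
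$E$ except at the origin, so it is a null geodesic of $g$. We probe the
metric with waves travelling almost along $\gamma$.

Let $\ell=(1,\boldsymbol\theta)$ be a null vector close to $\ell_0$.
Choose a vector $\nu$ and a real function $h$ on $\RR$ with
\begin{equation}\label{eq:nuh}
\nu\cdot\ell=0,\qquad\nu\cdot\nu=-1,\qquad h''=m^2h .
\end{equation}
For every profile $F$, the function
\begin{equation}
v_F(x)=h(\nu\cdot x)F(\ell\cdot x)
\end{equation}
obeys $P_0v_F=0$. The factor $h$ compensates for the mass.

To imitate $v_F$ in the metric $g$, solve the eikonal and transport
equations
\begin{equation}\label{eq:eik}
g(\nabla\varphi,\nabla\varphi)=0,\qquad\nabla_a(b^2\nabla^a\varphi)=0,
\end{equation}
with $\varphi=\ell\cdot x$ and $b=1$ on $t=\tau$, and with
$\nabla\varphi$ future directed. Let $Y(x)$ be the point at which the
integral curve of $\nabla\varphi$ through $x$ meets $t=\tau$. Then
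$\varphi=\ell\cdot Y$. The amplitude $a=b\,h(\nu\cdot Y)$ obeys
$2g(\nabla\varphi,\nabla a)+a\Box_g\varphi=0$, so
\begin{equation}\label{eq:prog}
P(aF(\varphi))=(Pa)F(\varphi).
\end{equation}
By the method of characteristics, $\varphi$, $Y$ and $b>0$ exist on a
fixed neighbourhood of the origin for all $(\tau,\ell)$ near
$(0,\ell_0)$, and depend smoothly on these parameters. Shrink $N$ into
this neighbourhood. Then fix a small $\delta>0$ with
$\pm\delta\ell_0\in N$, and use the superscript $\pm$ for the choice
$\tau=\mp\delta$. Each $\varphi^\pm$ is non-decreasing along future
directed causal curves in $N$. It is constant on such a curve only if
the curve is tangent to $\nabla\varphi^\pm$.

The next lemma says that geometrical optics is exact.

\begin{Lem}\label{Lem:exact}
Let $\ell$ be sufficiently close to $\ell_0$, and let $\nu,h$ obey
(\ref{eq:nuh}). On some neighbourhood of the origin, $Pa^+=0$. On the
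part of this neighbourhood in $E$, we have $a^+=h(\nu\cdot x)$ and
$\varphi^+=\ell\cdot x$.
\end{Lem}
\Proof {\em Step 1: localising the sources.} Choose small balls
$B^\pm\subset N\cap E\cap\{|t|>\delta/2\}$ about $\mp\delta\ell_0$ on
which $\varphi^\pm=\ell\cdot x$ and $a^\pm=h(\nu\cdot x)$ for all $\ell$
near $\ell_0$. Choose $\kappa\in C_0^\infty(N)$, equal to $1$ near the
origin, such that $\gamma\cap\supp d\kappa\subset B^+\cup B^-$. Choose
$\rho^\pm\in C_0^\infty(B^\pm)$ equal to $1$ near
$\gamma\cap\supp d\kappa\cap B^\pm$. The compact set
\begin{equation}
K^\pm=\supp d\kappa\cap\supp(1-\rho^\pm)
\end{equation}
meets $\gamma$ only in $B^\mp$.

We claim that there are $\epsilon>0$ and a neighbourhood $U_1$ of the
origin such that
\begin{equation}\label{eq:miss}
J^\pm\bigl(K^\pm\cap\{|\varphi^\pm|\le\epsilon\}\bigr)\cap U_1=\emptyset
\quad\hbox{whenever }|\ell-\ell_0|<\epsilon,
\end{equation}
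where $J^\pm$ refers to $(N,g)$. Suppose that this fails for the upper
sign. The causal relation is closed, so a limiting argument gives, for
$\ell=\ell_0$, a point $y\in K^+\cap J^-(0)$ with $\varphi^+(y)=0$. For
$\ell=\ell_0$, the line $\gamma$ is an integral curve of
$\nabla\varphi^+$ on which $\varphi^+=0$. Thus $\varphi^+$ is constant
on a causal curve from $y$ to the origin, and this curve must be part of
$\gamma$. Then $y\in B^-$, which is impossible because $t>0$ on $B^-$.
The lower sign is treated in the same way. By the same argument, we may
assume that (\ref{eq:miss}) also holds in Minkowski space with
$\ell\cdot x$ in place of $\varphi^\pm$. We also arrange that $\kappa=1$
and $|t|<\delta/2$ on $U_1$.

Fix $\ell$ with $|\ell-\ell_0|<\epsilon$, close enough to $\ell_0$ that
$|\varphi^\pm(0)|<\epsilon$. For $F\in C_0^\infty(-\epsilon,\epsilon)$
define
\begin{equation}
f_F^\pm=\rho^\pm[P_0,\kappa]v_F,\qquad
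R^\pm F=G^\pm\bigl(\kappa(Pa^\pm)F(\varphi^\pm)\bigr).
\end{equation}
By (\ref{eq:prog}),
\begin{equation}
P(\kappa a^\pm F(\varphi^\pm))=f_F^\pm+\kappa(Pa^\pm)F(\varphi^\pm)
+(1-\rho^\pm)[P,\kappa](a^\pm F(\varphi^\pm)).
\end{equation}
Apply $G^\pm$. By (\ref{eq:miss}), the last term contributes nothing on
$U_1$. This and the same calculation in Minkowski space give
\begin{equation}\label{eq:rep}
a^\pm F(\varphi^\pm)=G^\pm f_F^\pm+R^\pm F,\qquad
v_F=G_0^\pm f_F^\pm\qquad\hbox{on }U_1 .
\end{equation}

{\em Step 2: comparing retarded and advanced waves.} The functions
$G^+f_F^+$ and $G^-f_F^-$ are smooth solutions of $Pu=0$ on $U_1$. By
(\ref{eq:G}) and (\ref{eq:rep}), both equal $v_F$ on $U_1\cap E$. By
(A5), they agree on a neighbourhood $U_2$ of the origin which is
independent of $F$ and $h$. Hence
\begin{equation}\label{eq:comp}
a^+F(\varphi^+)-a^-F(\varphi^-)=R^+F-R^-F\quad\hbox{on }U_2 .
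\end{equation}
We take $U_2$ to be a small box in a coordinate system which has
$\varphi^+$ as one coordinate, with $|\varphi^\pm|<\epsilon$ on $U_2$.
Since $d\varphi^\pm\ne0$, the energy estimate for $P$ gives
\begin{equation}\label{eq:energy}
\|R^\pm F\|_{H^1(U_2)}\le C\|F\|_{L^2}.
\end{equation}
So (\ref{eq:comp}) extends to all $F\in L^2(-\epsilon,\epsilon)$, and
its left side always lies in $H^1(U_2)$. In particular, the left side
cannot jump across a hypersurface.

First take $h(s)=\cosh ms$, so that $a^+>0$. Suppose that
$\varphi^+(x)\ne\varphi^-(x)$ at some $x\in U_2$. The indicator function
$F$ of a short interval ending at $\varphi^+(x)$ would then produce a
jump. Thus $\varphi^+=\varphi^-$ on $U_2$, and we denote both by
$\varphi$. For any $h$, the absence of jumps now gives $a^+=a^-$.
Consequently $R^+F=R^-F$ on $U_2$, and we denote this function by $RF$.

{\em Step 3: the remainder vanishes.} If $\supp F\subset[s_1,s_2]$, then
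by causality $R^+F$ vanishes for $\varphi<s_1$ and $R^-F$ vanishes for
$\varphi>s_2$. So $RF$ is supported in the slab $s_1\le\varphi\le s_2$.
Write an arbitrary $F$ as the sum of its restrictions $F_j$ to disjoint
intervals of length at most $\sigma$. The $RF_j$ are orthogonal in
$L^2(U_2)$. For small $\sigma$, the Poincar\'e inequality across each
slab and (\ref{eq:energy}) give
\begin{equation}
\|RF\|_{L^2(U_2)}^2=\sum_j\|RF_j\|_{L^2(U_2)}^2
\le C\sigma^2\sum_j\|F_j\|_{L^2}^2=C\sigma^2\|F\|_{L^2}^2 .
\end{equation}
Letting $\sigma\to0$, we find $RF=0$.

By (\ref{eq:rep}), for smooth $F$ the function $a^+F(\varphi)$ therefore
solves $Pu=0$ on $U_2$ and equals $v_F$ on $U_2\cap E$. The lemma
follows on taking $F(s)=1$, and then $F(s)=s$, on an interval containing
$0$ and $\varphi(0)$ in its interior.\QED

We can now construct the coordinates. A quadratic form which vanishes on
an open part of the light cone is a multiple of $\eta$. We may therefore
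choose finitely many distinct null vectors
$\ell_i=(1,\boldsymbol\theta_i)$, $i\ge1$, to which
Lemma~\ref{Lem:exact} applies, such that they span $\RR^n$ and only
multiples of $\eta$ vanish on all of them. Let $\varphi_i$, $b_i$ and
$Y_i$ be the corresponding functions $\varphi^+$, $b^+$ and $Y^+$.

For $i\ne j$, the orthogonal complement of $\ell_i$ and $\ell_j$ is
spacelike, of dimension $n-2\ge1$. Let $\nu$ run through an orthonormal
basis of it. Lemma~\ref{Lem:exact} and (A5) give
\begin{equation}\label{eq:amp}
b_i\,h(\nu\cdot Y_i)=b_j\,h(\nu\cdot Y_j)
\end{equation}
near the origin. The functions $h$ form a 2-dimensional space, so one
neighbourhood serves for all $i$, $j$, $\nu$ and $h$. Fix $x$ in this
neighbourhood. There is a solution of $h''=m^2h$ whose only zero is
$\nu\cdot Y_i(x)$, so (\ref{eq:amp}) implies
$\nu\cdot Y_i(x)=\nu\cdot Y_j(x)$. Taking $h>0$ then gives
$b_i(x)=b_j(x)$, and we write $b$ for the common value.

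Thus $Y_i(x)-Y_j(x)$ lies in the span of $\ell_i$ and $\ell_j$. In other
words, the straight lines $Y_i(x)+\RR\ell_i$ meet in pairs. No three of
them are coplanar, because a plane contains at most two null directions.
They therefore all pass through one point $X(x)$, and
\begin{equation}
\ell_i\cdot X=\ell_i\cdot Y_i=\varphi_i\quad\hbox{for all }i .
\end{equation}
It follows that $X$ is smooth and that $X(x)=x$ on $E$. Hence $dX$ is
the identity at the origin, and the $X^\mu$ are coordinates nearby. In
these coordinates the eikonal equations read
$g^{\mu\nu}\ell_{i\mu}\ell_{i\nu}=0$. So
$g=\Omega^2\eta_{\mu\nu}dX^\mu dX^\nu$, with $\Omega=1$ on $E$.

It remains to determine $w=\Omega^{(n-2)/2}$. The transport equations in
(\ref{eq:eik}) become $\ell_i^\mu\partial_\mu(w^2b^2)=0$, so $b$ is a
constant multiple of $1/w$. Take $\nu$ as in (\ref{eq:nuh}) for
$\ell_1$, and put $u=\cosh(m\,\nu\cdot X)$. Since
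$\nu\cdot Y_1=\nu\cdot X$, Lemma~\ref{Lem:exact} gives
\begin{equation}
0=\Omega^nP(u/w)=w\,\Box_\eta u-u\,\Box_\eta w+m^2w^{(n+2)/(n-2)}u .
\end{equation}
As $\Box_\eta u=-m^2u$, we obtain
\begin{equation}\label{eq:w}
\Box_\eta w=m^2\bigl(w^{(n+2)/(n-2)}-w\bigr).
\end{equation}
The right side is a smooth multiple of $w-1$, and $w-1$ vanishes on $E$.
By (A5), $w=1$ near the origin. This completes the proof of
Proposition~\ref{Prop:loc}.\QED

\subsection{From Local to Global Flatness}

Let $(M,g)$ be as in Theorem~\ref{Thm:main}. Call $r$ {\em admissible}
if there is a local isometry $\Psi:(E_r,\eta)\to(M,g)$ which is the
identity on $E_R$ for some large $R$. All large $r$ are admissible.
Local isometries of a connected manifold which agree on an open set
agree everywhere, so $\Psi$ is unique. It follows that a finite infimum
of admissible numbers is admissible. Because the Lorentz group is not
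compact, we must check that $\Psi$ does not degenerate at $\partial E_r$.

\begin{Lem}\label{Lem:ext}
If $r$ is admissible, then $\Psi$ extends smoothly to $\overline{E_r}$,
and $\Psi^*g=\eta$ there.
\end{Lem}
\Proof We use the standard coordinates on $M$ and Euclidean norms. The
components of $g$ and $g^{-1}$ and the Christoffel symbols
$\Gamma^a_{bc}$ are bounded on $M$. In particular, $\det d\Psi$ is
bounded.

Suppose that $\|d\Psi(x_j)\|\to\infty$ along a sequence $x_j\in E_r$
converging to some $x\in\overline{E_r}$. The least singular value of
$d\Psi(x_j)$ then tends to zero, so there are unit vectors $v_j$ with
$d\Psi(x_j)v_j\to0$. Choose their signs so that
$\xvec_j\cdot\mathbf v_j\ge0$, or $v_j^1\ge0$ if $n=2$. The rays
$x_j+sv_j$, $s\ge0$, then stay in $E_r$. Pass to a subsequence with
$v_j\to v$. Since $\Psi$ is a local isometry and $g$ is bounded, $v$ is
null. Its spatial part is therefore non-zero, and so $x+v\in E_r$.

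The curves $c_j(s)=\Psi(x_j+sv_j)$ are geodesics of $g$, so
$|\ddot c_j|\le C|\dot c_j|^2$. As $\dot c_j(0)\to0$, it follows that
$\dot c_j(1)\to0$. Thus $d\Psi(x+v)v=0$, which is impossible for a local
isometry.

So $d\Psi$ is bounded on bounded subsets of $E_r$. The same then holds
for all higher derivatives, by the equation
\begin{equation}
\partial_\mu\partial_\nu\Psi^a=
-\Gamma^a_{bc}(\Psi)\,\partial_\mu\Psi^b\,\partial_\nu\Psi^c .
\end{equation}
Any two points of $E_r$ are joined within $E_r$ by a path of length at
most a fixed multiple of their distance. Hence $\Psi$ and all its
derivatives are Lipschitz on bounded sets, and they extend to the
closure.\QED

Now assume (b), and let $r$ be admissible, with $r>0$ if $n\ge3$. By
Lemma~\ref{Lem:ext}, $\Psi$ extends to a local diffeomorphism from a
neighbourhood of $\overline{E_r}$ into $M$. Pull back $g$, its time
orientation and $\Dt$ by this extension, and apply
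Proposition~\ref{Prop:loc}. Near each $p\in\partial E_r$ we obtain a
local isometry $\Psi_p=\Psi\circ X^{-1}$ from $\eta$ to $g$, which
agrees with $\Psi$ on $E_r$.

Since $\partial E_r$ is compact, we may take the $\Psi_p$ to be defined
on balls $B(p,3\epsilon)$ of one small radius. If $B(p,\epsilon)$ meets
$B(p',\epsilon)$, then $B(p,3\epsilon)\cap B(p',3\epsilon)$ is connected
and meets $E_r$, so $\Psi_p=\Psi_{p'}$ on it. The restrictions of the
$\Psi_p$ to the balls $B(p,\epsilon)$ therefore fit together, and some
smaller $r$ is admissible.

It follows that every real $r$ is admissible if $n=2$, and that $r=0$ is
admissible if $n\ge3$. In the latter case we apply Lemma~\ref{Lem:ext}
once more. In both cases we obtain a local isometry
$\Psi:(M,\eta)\to(M,g)$. Its domain is geodesically complete and its
target is connected, so it is a covering map
\cite[Corollary~7.29]{ON}. It is the identity on a circle which
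generates $\pi_1(M)$, so the covering has one sheet. Thus $\Psi$ is an
isometry, and Theorem~\ref{Thm:main} is proved.\QED

\subsection{A Perturbation without Compact Support}

The support condition cannot be replaced by exponential decay. Let $n=2$
and write $z=x^1$.

\begin{Prop}\label{Prop:ex}
If $k>0$ and $2k^2<m^2$, the non-flat metric
\begin{equation}
g=\Bigl(1-\frac{2k^2}{m^2}\sech^2kz\Bigr)(dt^2-dz^2)
\end{equation}
on $M$ admits an F-local bisolution for mass $m$.
\end{Prop}
\Proof The field equation is $(\partial_t^2+L)\phi=0$, where
$L=-\partial_z^2+m^2-2k^2\sech^2kz$. We use the classical Darboux
factorisation of this reflectionless operator (see, e.g., \cite{Deift}).
With $A=-\partial_z+k\tanh kz$ and $\mu^2=m^2-k^2$,
\begin{equation}
L_0:=-\partial_z^2+m^2=A^*A+\mu^2,\qquad L=AA^*+\mu^2 .
\end{equation}
The projection $\Pi$ onto $\ker A^*$ has kernel
$\frac k2\sech kz\sech kz'$. For bounded $f$, the polar decomposition of
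$A$ gives
\begin{equation}
f(L)=Af(L_0)(A^*A)^{-1}A^*+f(\mu^2)\Pi .
\end{equation}
Take $f(\lambda)=-\lambda^{-1/2}\sin(t\lambda^{1/2})$ and use
$A_zA_{z'}\cosh k(z-z')=-k^2\sech kz\sech kz'$. The
advanced-minus-retarded solution on the globally hyperbolic cover
$(\RR^2,g)$ is then $A_zA_{z'}K(t-t',z-z')$, where
\begin{equation}
K(t,z)=\frac{\sin\mu t}{2k\mu}\cosh kz-\frac1{2\pi}\int_{-\infty}^\infty
\frac{\sin(t\sqrt{p^2+m^2})}{\sqrt{p^2+m^2}}\,
\frac{\cos pz}{p^2+k^2}\,dp .
\end{equation}
This $C^1$ function solves $P_0K=0$, and is odd in $t$ and even in $z$.

We now apply the construction of \cite{FH} to $K$. Choose a real odd
periodic function which agrees with $K(t,0)$ near $t=0$. Evolve it in
$z$ by the equation $P_0\widetilde K=0$, with
$\partial_z\widetilde K(t,0)=0$. The solution $\widetilde K$ is periodic
and odd in $t$, is even in $z$, and equals $K$ near the origin. Since
$LA=AL_0$, the distribution $A_zA_{z'}\widetilde K(t-t',z-z')$ is an
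F-local bisolution.\QED

\section{Conclusion}

The flat spacelike cylinder supports an F-local Klein-Gordon theory with
a Hadamard ground state in every dimension and for every mass, leaving
aside massless fields in two dimensions. With the same exception, every
compactly supported change in its geometry, however small, rules out all
regular F-local algebras. In two dimensions, Fewster's conjecture is
therefore true, up to isometry, for the compactly supported
perturbations to which his theorems apply. Proposition~\ref{Prop:ex}
shows that it does not extend to the larger class of bounded metrics
also introduced in \cite{Few}.

For $n\ge3$ the proof also covers a curvature coupling $\xi R$. The only
change is that the left side of (\ref{eq:w}) acquires the factor
$1-\xi/\xi_c$, where $\xi_c$ is the conformal value. We still obtain
$w=1$ unless $m=0$ and $\xi=\xi_c$. In that case conformal perturbations
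do preserve F-quantum compatibility \cite{Kay2}.

Several questions remain. We have not treated algebras with no
continuity at all, or the weaker condition of local causality studied in
\cite{Few}. Nor have we classified the compatible metrics which are only
asymptotically flat. Our example is both analytic and reflectionless,
and it would be interesting to know whether either property is
necessary.

\end{document}
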